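\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ox}{\otimes}
\newcommand{\tox}{\widetilde{\otimes}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Cartesian Bicategories and Their Product Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carboni, Kelly, Walters, and Wood proved that every cartesian bicategory is
symmetric monoidal. We give a short proof in which all the constraint
2-cells, and all the equations between them, come from one universal property
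in bicategories of product cones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Cartesian bicategories were defined in \cite{caw} for the locally ordered case
and in \cite{ckww} in general. One starts with a bicategory $\bB$ for which the
bicategory $\bM$ of left adjoints has finite products, as does each
hom-category. The product of objects in $\bM$ then extends to a tensor product
of arbitrary arrows, and $\bB$ is cartesian when the canonical 2-cells relating
this tensor and its unit to composition and identities are invertible.
Relations, spans, and profunctors are the standard examples. The main result of
\cite{ckww}, Theorem~4.6 there, says that such a $\bB$ is a symmetric monoidal
bicategory. Its proof has four stages:
\begin{enumerate}
\item[i)] every bicategory with finite products is symmetric monoidal;
\item[ii)] a bicategory $\bG$, whose objects are the arrows of $\bB$, has
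finite products;
\item[iii)] the tensor product satisfies the equations for a lax functor;
\item[iv)] the structures that i) puts on $\bM$ and $\bG$ combine to give one
on $\bB$.
\end{enumerate}

Trimble \cite{tri} recast the definition in terms of lax adjunctions and
sketched a quicker passage from $\bM$ to $\bB$, which still takes i) as its
input. Verity \cite{ver} described cartesian bicategories as cartesian objects
among weak equipments. Shulman \cite{shu} showed how to pass from a symmetric
monoidal fibrant double category to a symmetric monoidal bicategory. That
method covers the standard examples, but it needs a strictly associative
category of vertical arrows, and $\bM$ is in general only a bicategory.

The proof given here needs neither i) nor $\bG$. For each finite set $J$ we
make the $J$-indexed product cones of $\bM$ into the objects of a bicategory
whose composition is that of $\bB$. A tensor product of arrows is then a
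\emph{universal} arrow, meaning that 2-cells into it are determined freely by
their components on the factors. We show that $\bB$ is cartesian exactly when
universal arrows form a subbicategory. Every diagram in the definition of
symmetric monoidal bicategory lifts to these subbicategories, and on the
factors it commutes trivially. This one observation gives the pseudofunctor,
pseudonaturality, modification, and coherence equations together, including
those whose verification is omitted in \cite{ckww}. It also gives i). The only
results we quote are coherence for bicategories and the calculus of mates.

Deducing coherence from uniqueness is of course an old idea. It is the method
of Section~2 of \cite{ckww}, and our Lemmas~\ref{comp} and~\ref{mates}
correspond to Proposition~2.6 and Lemma~3.6 of that paper. Carrying a product
along with its projections goes back at least to Segal \cite{seg}. Closure of
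universal arrows under composition is the theme of Hermida \cite{her}, and
Patterson \cite{pat} imposes a related condition on products in double
categories. What we add is the choice of bicategories in which a single
uniqueness statement suffices.

Section~\ref{cones} introduces the bicategories of cones. In
Section~\ref{precart} we find their universal arrows and recover the tensor
product. Section~\ref{cart} characterizes cartesian bicategories and ends with
the main result, Theorem~\ref{main}.

\section{Bicategories of Product Cones}\label{cones}

\subsection{}
Let $\bB$ be a bicategory. We suppress its associativity and unit constraints,
as the coherence theorem \cite{map} allows (see Remark~\ref{constraints}).
Juxtaposition denotes composition of arrows and whiskering, and a dot denotes
vertical composition. A \emph{map} is an arrow $f$ with a right adjoint $f^*$,
and $\bM$ is the locally full subbicategory of maps. We shall use the
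\emph{mate} bijection between 2-cells $fR\to S$ and 2-cells $R\to f^*S$, which
is natural and compatible with composition of adjunctions \cite{kas}.

For a finite set $J$, a \emph{$J$-cone} $X$ is a family of maps
$(p_j\colon|X|\to X_j)_{j\in J}$ that is a product in $\bM$. This means that
each functor $\bM(Z,|X|)\to\prod_j\bM(Z,X_j)$ induced by the $p_j$ is an
equivalence. We call $|X|$ the \emph{vertex}, $(X_j)$ the \emph{base}, and the
$p_j$ the \emph{legs}. The letter $p$ serves for the legs of every cone.

\subsection{}
The $J$-cones are the objects of a bicategory $\bC_J$. An arrow
$R\colon X\to A$ consists of arbitrary arrows $|R|\colon|X|\to|A|$ and
$R_j\colon X_j\to A_j$ of $\bB$, together with 2-cells
$\theta^R_j\colon p_j|R|\to R_jp_j$, called its \emph{squares}:
\[
\begin{tikzcd}[row sep=large,column sep=large]
{|X|}\ar[r,"p_j"]\ar[d,"{|R|}"'] & X_j\ar[d,"R_j"]\\
{|A|}\ar[r,"p_j"']\ar[ur,Rightarrow,shorten <=12pt,shorten >=12pt,"\theta^R_j"] & A_j
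\end{tikzcd}
\]
A 2-cell $\alpha\colon R\to S$ consists of 2-cells $|\alpha|\colon|R|\to|S|$
and $\alpha_j\colon R_j\to S_j$ with
\begin{equation}\label{cell}
\theta^S_j\cdot p_j|\alpha|=\alpha_jp_j\cdot\theta^R_j\qquad(j\in J).
\end{equation}
Arrows compose by stacking squares vertically, and 2-cells compose
componentwise. These are just the usual lax transformations and modifications
between diagrams in $\bB$. A 2-cell is invertible when its components are.

We use \emph{cell} for an object, arrow, or 2-cell. Every cell $c$ of $\bC_J$
has a vertex $|c|$ in $\bB$ and a base $(c_j)$ in $\bB^J$, and both assignments
strictly preserve identities and composites.

\begin{definition}\label{univ}
An arrow $S$ of $\bC_J$ is \emph{universal} if, for every parallel arrow $R$,
each family of 2-cells $\alpha_j\colon R_j\to S_j$ is the base of exactly one
2-cell $R\to S$.
\end{definition}

\begin{lemma}\label{stable}
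A 2-cell with identity base between universal arrows is invertible. Thus
parallel universal arrows with the same base are isomorphic. Universality is
invariant under isomorphism, and under composition on either side with an
equivalence of $\bC_J$.
\end{lemma}

\begin{proof}
The 2-cells with identity base in the two directions are mutually inverse, by
uniqueness. Invariance under isomorphism is clear. Composition with an
equivalence $e$ is an equivalence between hom-categories of $\bC_J$. It lies
over composition with the base of $e$, which is an equivalence between
hom-categories of $\bB^J$. So it preserves the bijections of
Definition~\ref{univ}.
\end{proof}

Let $X$ and $Y$ be $J$-cones with the same base. A \emph{comparison}
$e\colon X\to Y$ is an arrow with identity base whose vertex is a map and whose
squares $p_j|e|\to p_j$ are invertible.

\begin{lemma}\label{comp}
Comparisons $X\to Y$ exist, and each is an equivalence in $\bC_J$.
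\end{lemma}

\begin{proof}
The functor $\bM(|X|,|Y|)\to\prod_j\bM(|X|,Y_j)$ is essentially surjective,
which gives existence. It is fully faithful, so for comparisons
$e,f\colon X\to Y$ the equations
$p_j|\alpha|=(\theta^f_j)^{-1}\cdot\theta^e_j$ have an invertible solution.
Hence parallel comparisons are isomorphic. Identities and composites of
comparisons are comparisons, so any comparison $Y\to X$ is an inverse
equivalence for $e$.
\end{proof}

\subsection{}\label{graft}
Let $J$ be the disjoint union of a finite family $(J_k)_{k\in K}$. Suppose that
$c$ is a cell of $\bC_K$, and that for each $k$ we have a cell $d^k$ of
$\bC_{J_k}$ of the same dimension with $|d^k|=c_k$. The \emph{graft} $c[d^k]$
is the cell of $\bC_J$ with vertex $|c|$ and base $(d^k_j)_{k\in K,\,j\in J_k}$
defined as follows. For objects its legs are the composites $p_jp_k$, which
form a product because equivalences of categories compose. For arrows its
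squares are obtained by pasting side by side:
\[
p_jp_k|c|\xrightarrow{\ p_j\theta^c_k\ }p_j|d^k|p_k
\xrightarrow{\ \theta^{d^k}_jp_k\ }d^k_jp_jp_k .
\]
For 2-cells, equation \eqref{cell} follows from the same equation for $c$ and
for $d^k$. Grafting is associative and preserves identities. By the interchange
law it also preserves composites.

Each cell of $\bB$ gives a \emph{trivial} cell of $\bC_{\{j\}}$, having the
given cell as both vertex and base, with identity legs and squares. Trivial
arrows are universal, since \eqref{cell} then reads
$|\alpha|=\alpha_j\cdot\theta^R_j$. Grafting trivial cells onto $c$ only
renames its indices.

\section{Precartesian Bicategories}\label{precart}

\subsection{}
Following \cite{ckww}, we call $\bB$ \emph{precartesian} if $\bM$ has finite
products and each category $\bB(X,Y)$ has finite products, the latter written
$\wedge$ and $\top$. From now on $\bB$ is precartesian.

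\begin{lemma}\label{mates}
An arrow $S\colon X\to A$ of $\bC_J$ is universal if and only if the mates
$|S|\to p_j^*S_jp_j$ of its squares exhibit $|S|$ as the product
$\bigwedge_jp_j^*S_jp_j$. In particular, every family $S_j\colon X_j\to A_j$ is
the base of a universal arrow $X\to A$.
\end{lemma}

\begin{proof}
Consider the category of arrows $X\to A$ with base $(S_j)$, and 2-cells with
identity base. Taking mates identifies it with the category of objects of
$\bB(|X|,|A|)$ equipped with a morphism to each $p_j^*S_jp_j$. Its terminal
objects are therefore the products, and a universal $S$ is terminal.

Conversely, let $S$ be terminal, and let $R$ and $\alpha_j\colon R_j\to S_j$ be
given. Write $R'$ for the arrow with vertex $|R|$, base $(S_j)$, and squares
$\alpha_jp_j\cdot\theta^R_j$. Equation \eqref{cell} says exactly that
$|\alpha|$ is the vertex of a 2-cell $R'\to S$ with identity base, so it has a
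unique solution.
\end{proof}

\begin{lemma}\label{graftuniv}
If $R$ and all the $S^k$ are universal arrows, so is the graft $R[S^k]$.
\end{lemma}

\begin{proof}
The functor $p_k^*(-)p_k$ preserves products, since it has the left adjoint
$p_k(-)p_k^*$. As $R_k=|S^k|$, Lemma~\ref{mates} gives
\[
|R|\;\cong\;\bigwedge_{k}p_k^*\Bigl(\bigwedge_{j\in J_k}p_j^*S^k_jp_j\Bigr)p_k
\;\cong\;\bigwedge_{k}\bigwedge_{j\in J_k}p_k^*p_j^*S^k_jp_jp_k .
\]
The projections of this product are the mates, under
$p_jp_k\dashv p_k^*p_j^*$, of the squares of $R[S^k]$. Now apply
Lemma~\ref{mates} again.
\end{proof}

\subsection{}\label{tensor}
For objects $X,Y$ of $\bB$ choose a $\{1,2\}$-cone $\pr{X,Y}$ with base
$(X,Y)$. For arrows $R,S$ choose a universal arrow $\pr{R,S}$ between the
chosen cones, with base $(R,S)$. Universality gives a unique 2-cell
$\pr{\alpha,\beta}$ with base $(\alpha,\beta)$, and unique 2-cells
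\begin{equation}\label{laxity}
\pr{T,U}\pr{R,S}\longrightarrow\pr{TR,US},\qquad
1_{\pr{X,Y}}\longrightarrow\pr{1_X,1_Y}
\end{equation}
with identity base. The vertices of these five cells are called
\[
X\ox Y,\qquad R\ox S=p_1^*Rp_1\wedge p_2^*Sp_2,\qquad
\alpha\ox\beta,\qquad\tox,\qquad\ox^\circ .
\]
They are the data so named in \cite[3.5, 3.12, 3.14]{ckww}, where the equations
defining the last three are the instances of \eqref{cell}. Choose also a
terminal object $I$ of $\bM$ and regard it as an object of $\bC_\emptyset$. An
arrow $I\to I$ is universal just when it is terminal in $\bB(I,I)$.

Grafting extends these data to cones. For disjoint $J$ and $K$, and cells $c$
of $\bC_J$ and $d$ of $\bC_K$ of the same dimension, put
\[
c\ox d=\pr{|c|,|d|}[c,d]\quad\text{in }\bC_{J\cup K}.
\]
This cell has vertex $|c|\ox|d|$, and its base consists of the bases of $c$ and
$d$ together. By Lemma~\ref{graftuniv}, a tensor product of universal arrows is
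universal. Grafting identity 2-cells onto \eqref{laxity} gives 2-cells
\begin{equation}\label{laxity2}
\tox\colon(T\ox U)(R\ox S)\longrightarrow TR\ox US,\qquad
\ox^\circ\colon1_{X\ox Y}\longrightarrow1_X\ox1_Y
\end{equation}
of $\bC_{J\cup K}$, for arrows $R,T$ and an object $X$ of $\bC_J$, and arrows
$S,U$ and an object $Y$ of $\bC_K$. They have identity base, and their vertices
are the 2-cells of $\bB$ with the same names.

\section{Cartesian Bicategories}\label{cart}

\begin{definition}[{\cite[4.1]{ckww}}]
A precartesian $\bB$ is \emph{cartesian} if its 2-cells $\tox$ and $\ox^\circ$
are invertible, and so is $1_I\to\top$ in $\bB(I,I)$.
\end{definition}

The last condition says that $1_I$ is terminal, and as in \cite{ckww} we then
take $\top=1_I$. We do not assume that $\ox$ satisfies the pseudofunctor
equations; they will be proved with all the others.

\begin{proposition}\label{closed}
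A precartesian $\bB$ is cartesian if and only if, in every $\bC_J$, identity
arrows are universal and composites of universal arrows are universal.
\end{proposition}

\begin{proof}
If the condition holds then $1_I$ is terminal, and the 2-cells \eqref{laxity}
are invertible by Lemma~\ref{stable}.

Conversely, let $\bB$ be cartesian, so that the 2-cells \eqref{laxity2} are
invertible. We use induction on the size of $J$. By Lemmas~\ref{stable}
and~\ref{comp} we may replace each cone involved by any other with the same
base. For empty $J$ we take every cone to be $I$. The universal arrows are then
those isomorphic to $1_I$, and the claim is clear.

For $J=K\cup\{j\}$ with $j\notin K$, we take every cone to have the form
$X'\ox X_j$, with $X'$ a $K$-cone and $X_j$ trivial. A universal arrow $R$
between such cones is isomorphic to $R'\ox R_j$, where $R'$ is a universal
arrow of $\bC_K$ with base $(R_k)_{k\in K}$. Indeed, both are universal and
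they have the same base. Now \eqref{laxity2} gives
\[
1_{X'\ox X_j}\cong1_{X'}\ox1_{X_j},\qquad
(S'\ox S_j)(R'\ox R_j)\cong S'R'\ox S_jR_j ,
\]
and the right-hand sides are universal by the inductive hypothesis and
Lemma~\ref{graftuniv}.
\end{proof}

From now on $\bB$ is cartesian. The universal arrows then form a locally full
subbicategory $\bU_J$ of $\bC_J$. It contains all equivalences, by
Lemma~\ref{stable}, and hence all comparisons. The $\bU_J$ are closed under
grafting and $\ox$, and they have the following property.
\begin{quote}
$(*)$\quad Between parallel arrows of $\bU_J$ there is exactly one 2-cell with
any given base, and it is invertible if that base is an identity.
\end{quote}

\subsection{}\label{form}
We recall the definition of symmetric monoidal bicategory from \cite{gps},
\cite{mcc}, and \cite{das}; its diagrams are collected in \cite{sta}. A
\emph{word} in a finite set of variables is an expression, built from the
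variables and $I$ using $\ox$, in which each variable occurs exactly once.
Besides $(\ox,\tox,\ox^\circ)$ and $I$, the data are:
\begin{enumerate}
\item[i)] pseudonatural transformations
\[
a\colon(X\ox Y)\ox Z\to X\ox(Y\ox Z),\qquad s\colon X\ox Y\to Y\ox X,
\]
\[
l\colon I\ox X\to X,\qquad r\colon X\ox I\to X,
\]
and four more in the opposite directions;
\item[ii)] invertible modifications, namely units and counits for these four
pairs, the pentagon $\pi$, the unit modifications $\mu,\lambda,\rho$, the two
hexagons, and the syllepsis.
\end{enumerate}
Each transformation in i) goes between two words in the same variables. Each
modification in ii) goes between two parallel \emph{structural arrows}. By
these we mean expressions formed, using composition and $\ox$, from identities
and from the components at words of the transformations in i). The axioms are:
\begin{enumerate}
\item[iii)] the equations making $\ox$ a pseudofunctor, the data in i)
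pseudonatural, and the data in ii) modifications, together with the triangle
equations for the units and counits;
\item[iv)] the three monoidal axioms, the four braiding axioms, the two
syllepsis axioms, and the symmetry axiom.
\end{enumerate}

We need only the form that these axioms share. An axiom has a finite set $J$ of
variables. For each $j\in J$ a diagram in $\bB$ is given, consisting of an
object or of some composable arrows, possibly with 2-cells. The axiom equates
two parallel 2-cells formed from these diagrams using the data, inverses of the
constraint 2-cells, identities, and composition. Every object in the resulting
pasting diagrams is a word in $J$. In particular, the arguments of any one
datum involve disjoint sets of variables.

\subsection{}\label{data}
We construct the data i) and ii) on cones. Let $w$ be a word in $K$. By
\ref{tensor} we can evaluate $w$ at a family $c=(c^k)_{k\in K}$ of cells of
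equal dimension in bicategories $\bU_{J_k}$ with disjoint index sets. Here $I$
is read as the object $I$ of $\bU_\emptyset$, or as its identity arrow or
2-cell. We can also evaluate $w$ at a family of cells of $\bB$, regarding the
$k$-th as a trivial cell of $\bU_{\{k\}}$; the value is then a cell of $\bU_K$.
Associativity of grafting gives
\begin{equation}\label{word}
w(c)=w(|c|)[c^k].
\end{equation}

Let $t\colon u\to v$ be one of the eight transformations in i), with variables
$K$. For a family $X$ of objects of $\bB$, the $K$-cones $u(X)$ and $v(X)$ have
the same base. Choose a comparison
\[
t_X\colon u(X)\to v(X).
\]
For a family $R\colon X\to A$ of arrows of $\bB$, both $t_A\,u(R)$ and
$v(R)\,t_X$ lie in $\bU_K$ and have base $R$. Let
\[
t_R\colon t_A\,u(R)\to v(R)\,t_X
\]
be the invertible 2-cell with identity base provided by $(*)$. For families $X$
of cones and $R$ of universal arrows, with disjoint index sets, put
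\[
t_X=t_{|X|}[1_{X^k}],\qquad t_R=t_{|R|}[1_{R^k}].
\]
These have the domains and codomains displayed above, by \eqref{word} and
because grafting preserves composites.

Any structural arrow $e$ can now be evaluated at a family $X$ of cones. The
value $e_X$ is a universal arrow with identity base. Since grafting is
associative and preserves identities and composites, induction on the formation
of $e$ gives
\begin{equation}\label{struct}
e_X=e_{|X|}[1_{X^k}].
\end{equation}

Let $m\colon e\to f$ be one of the modifications in ii). For a family $X$ of
objects of $\bB$, let $m_X\colon e_X\to f_X$ be the invertible 2-cell with
identity base provided by $(*)$. For a family $X$ of cones, obtain $m_X$ by
grafting the identity 2-cells of the $1_{X^k}$ onto $m_{|X|}$. By
\eqref{struct} it is a 2-cell $e_X\to f_X$.

Finally, define the data i) and ii) on $\bB$ itself to be the vertices of the
$t_X$, $t_R$, and $m_X$. Grafting does not change vertices, so we have arranged
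the following.
\begin{quote}
$(**)$\quad Every datum of \ref{form} is defined on arguments from bicategories
$\bU_{J_k}$ with disjoint index sets, and takes its value in
$\bU_{\bigcup J_k}$. The vertex of the value is the same datum of $\bB$,
applied to the vertices of the arguments. On bases, $\ox$ puts two families
together, while $\tox$, $\ox^\circ$, $t_X$, $t_R$, and $m_X$ are identities.
\end{quote}

\begin{remark}
The $a,l,r,s$ just constructed are those of \cite[Proposition~4.5]{ckww}. Their
components are the equivalences of $\bM$ that commute with the projections up
to given isomorphisms, and we may use the same choices. Equation \eqref{cell}
for $t_R$ says that these isomorphisms form 2-cells of $\bG$, which is the
condition that determines the pseudonaturality 2-cells in that paper.
\end{remark}

\begin{theorem}\label{main}
Every cartesian bicategory $\bB$ is a symmetric monoidal bicategory, with
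tensor product $(\ox,\tox,\ox^\circ)$, unit $I$, and the constraints
$a,l,r,s,\dots$ of \ref{data}.
\end{theorem}

\begin{proof}
Take an instance in $\bB$ of any axiom of \ref{form}, with variables $J$.
Regard the diagram given for $j$ as a diagram of trivial cells in
$\bU_{\{j\}}$. By $(**)$, the two sides of the axiom can be evaluated on these
diagrams. They yield parallel 2-cells of $\bU_J$ whose vertices are the two
2-cells of $\bB$ to be proved equal. By $(*)$ it suffices to compare their
bases.

By $(**)$ again, all constraints are identities on bases, so only the given
2-cells can contribute. The axioms with given 2-cells are the functoriality of
$\ox$ on hom-categories, the naturality of $\tox$, and the naturality of $t_R$
in $R$. In these, the $j$-th component of the base of either side is the given
2-cell, or the given vertical or horizontal composite of two 2-cells. In every
other axiom both sides have identity base. So the bases agree in all cases.
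\end{proof}

For example, the faces of the five-variable monoidal axiom are instances of
$\pi$, $\pi\ox1$, and $1\ox\pi$, and three pseudonaturality 2-cells such as
$a_{a,1,1}$. Each is a 2-cell of $\bU_{\{1,\dots,5\}}$ with identity base. So
are the instances of $\tox$, $\ox^\circ$, and their inverses needed to paste
the faces together, however these are inserted.

\begin{remark}\label{constraints}
A reader who wishes to display the constraints of $\bB$ should give them to
$\bC_J$ componentwise, and should record each leg as a finite string of maps.
Grafting then concatenates strings, and remains strictly associative and
unital. ``Identity base'' is to be read as ``base composed of identities and
constraints of $\bB$''. The two bases in the proof of Theorem~\ref{main} then
agree by coherence for $\bB$ and the naturality of its constraints.
\end{remark}

\begin{remark}
The same argument shows that any bicategory with finite products is symmetric
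monoidal, which is Theorem~2.15 of \cite{ckww}. Read ``arrow'' for ``map'' in
Section~\ref{cones}, and let $\bU_J$ consist of the arrows whose squares are
invertible. They include the identities, trivial arrows, and comparisons, and
are closed under composition and grafting. The essential surjectivity in the
definition of product provides one over every base, and the full faithfulness
solves \eqref{cell} uniquely, giving $(*)$. Nothing else is used in
constructing the data of \ref{tensor} and \ref{data}, or in the proof of
Theorem~\ref{main}.
\end{remark}

\end{document}
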